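\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Sensitivity Sampling for $k$-Means:\\
A Short Proof of the Worst Case and Stability Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

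\begin{abstract}
A $k$-means coreset is a small weighted point set from which the cost of any $k$ centers can be read off to within a factor $1\pm\eps$. Bansal, Cohen-Addad, Prabhu, Saulpic and Schwiegelshohn proved that, in Euclidean space, Sensitivity Sampling attains the optimal size $\Ot(k\eps^{-2}\min(\sqrt k,\eps^{-2}))$ on all inputs, and size $\Ot(k\eps^{-2})$ on cost-stable inputs.

We give a short, self-contained proof of both results. It uses one family of nets, obtained from the perceptron algorithm, and one chaining argument. The worst case and the stable case differ only in how a certain set of cluster--center pairs is counted.

The proof also yields slightly more. The logarithmic overhead is $O(\log^3(2k/\eps))$, two of the four terms of the sampling distribution can be dropped, and the stable bound holds when the sampler starts from an arbitrary constant-factor approximation.
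\end{abstract}

\section{Introduction}

Many optimization problems on large data sets ask to minimize a sum with one term per data point. A coreset replaces this sum by a much shorter weighted one that has nearly the same value at every candidate solution. The standard way to find one is the sensitivity framework of Langberg and Schulman~\cite{LS10} and Feldman and Langberg~\cite{FL11}. It samples each point according to an upper bound on the largest share of the objective that the point can carry, and weights the samples to make the estimate unbiased.

\paragraph{Euclidean $k$-means.}
For a finite set $P\subset\R^d$ and a set $S$ of $k$ centers, the $k$-means objective is
\[
\cost(P,S)=\sum_{p\in P}\min_{s\in S}\|p-s\|^2 .
\]
We want to know how many samples are needed to estimate $\cost(P,S)$ within a factor $1\pm\eps$ for all $S$ at once. The answer should depend on neither $|P|$ nor $d$.

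\paragraph{Optimal coreset bounds.}
Coresets of size\footnote{The notation $\Ot$ suppresses factors polylogarithmic in $k$ and $1/\eps$.} $\Ot(k\eps^{-2}\min(\sqrt k,\eps^{-2}))$ were first obtained by group sampling~\cite{CSS21,CLSS22,CLSSS22}. Huang, Li and Wu~\cite{HLW24} proved a matching lower bound for $\eps\gtrsim k^{-1/4}$, and Hu, Huang, Li and Xu~\cite{HHLX26} extended it to all $\eps$. Bansal, Cohen-Addad, Prabhu, Saulpic and Schwiegelshohn~\cite{BCPSS24} showed that the following much simpler procedure achieves the same size. They also showed that it needs only $\Ot(k\eps^{-2})$ samples when the input is cost-stable.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1} (Sensitivity Sampling, as in~\cite{BCPSS24}).

\smallskip
\textbf{Input:} a finite set $P\subset\R^d$ and integers $k,m$.
\begin{enumerate}
\item Find centers $A=\{a_1,\dots,a_k\}$ whose cost is at most $\gamma=O(1)$ times the optimum. Let $C_1,\dots,C_k$ be their clusters.
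\item Give each $p\in C_j$ the probability
\[
\mu(p)=\frac14\left(\frac1{k|C_j|}+\frac{\cost(p,A)}{k\,\cost(C_j,A)}+\frac{\cost(p,A)}{\cost(P,A)}+\frac{\cost(C_j,A)}{|C_j|\,\cost(P,A)}\right).
\]
\item Draw $q_1,\dots,q_m$ independently from $\mu$, and put $w_i=1/(m\mu(q_i))$.
\end{enumerate}
\textbf{Output:} the weighted sample $\Omega=((q_i,w_i))_{i\le m}$.
\end{minipage}}
\end{center}

The analysis in~\cite{BCPSS24} is long. It sorts clusters and solutions into polylogarithmically many classes and balances two net constructions against several variance bounds.

\begin{question}
Do the optimal guarantees of Sensitivity Sampling have a short proof?
\end{question}

\subsection{Our Results}

We give such a proof for both guarantees. The first holds for every input.

\begin{theorem}\label{thm:worst}
For every finite $P\subset\R^d$ and $\eps\in(0,1)$, Algorithm 1 with
\[
m=O\big(k\eps^{-2}\min(\sqrt k,\eps^{-2})\log^3(2k/\eps)\big)
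\]
samples outputs an $\eps$-coreset with probability at least $9/10$.
\end{theorem}

\paragraph{Stable inputs.}
The second guarantee concerns inputs whose optimal cost grows by a factor of at least $1+\beta$ when only $k-1$ centers are allowed (Definition~\ref{def:stable}).

\begin{theorem}\label{thm:stable}
If $P$ is $\beta$-stable, then Algorithm 1 with
\[
m=O\big((1+1/\beta)\,k\eps^{-2}\log^3(2k/\eps)\big)
\]
samples outputs an $\eps$-coreset with probability at least $9/10$. For $\beta=\Omega(1)$ this is $\Ot(k\eps^{-2})$.
\end{theorem}

The hidden constants depend only on $\gamma$. These are Theorems 1 and 2 of~\cite{BCPSS24}, and our contribution is the proof. Its only outside ingredients are two textbook inequalities, which are stated and proved in Appendix~\ref{app:facts}.

The argument is more general in two respects. First, it applies to every distribution $\mu$ with
\begin{equation}\label{eq:mu}
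\mu(p)\ \ge\ \frac14\max\left\{\frac1{k|C_j|},\ \frac{\cost(p,A)}{\cost(P,A)}\right\}\qquad\text{for all $j$ and } p\in C_j .
\end{equation}
This includes the familiar distribution that averages just these two terms. Second, Theorem~\ref{thm:stable} is proved for any constant $\gamma$. The separation lemma behind the original proof \cite[Appendix C]{BCPSS24} asks for the centroids of a $(1+\beta/2)$-approximate clustering. We do not revisit the lower bounds of~\cite{BCPSS24}, or its extensions to $k$-median and doubling metrics.

\subsection{Related Work and Technical Overview}

\paragraph{Earlier analyses.}
The first analyses multiplied a worst-case variance bound by the logarithm of the number of essentially different solutions~\cite{LS10,FL11,HV20}. Cohen-Addad, Larsen, Saulpic and Schwiegelshohn~\cite{CLSS22} improved on this by chaining. The factor $\sqrt k$ was then reached by playing two kinds of nets against each other~\cite{CLSSS22,HLW24}. The closest work to ours is~\cite{BCPSS24}, which carried this method over to Sensitivity Sampling and to stable inputs. We know of no other proof of either theorem. Table~\ref{tab:compare} compares the two arguments.

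\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.2\textwidth}|p{0.41\textwidth}|p{0.28\textwidth}}
 & \cite{BCPSS24} & This paper\\ \hline\hline
Classification & far/close, low/high cost, bands, types, center classes & far/close, light/heavy\\ \hline
Chained processes & one per band, type and center class & one\\ \hline
Nets for one center & two constructions, using subspace projections and nets of balls & one, using perceptron updates\\ \hline
Facts about the sample & cluster sizes, ring sizes and cluster costs, with separate bounds if these fail & an upper bound on the weight of each cluster\\ \hline
Terms of $\mu$ used & four & two
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\paragraph{Our approach.}
The task is to describe the costs of all $m$ samples approximately, using few bits. Fix a center $s$ and an \emph{anchor} $a\in A$. Then $t$ perceptron updates, which take $O(t\log m)$ bits to record, determine $\|q-s\|^2$ for every sample $q$ up to an error of about $\|q-a\|\,\|s-a\|/\sqrt t$. We add the error bound to the estimate, so that it is \emph{never too small}. A minimum of such estimates is then accurate at $q$ as soon as one of them is accurate for the center nearest to $q$. The other centers need no attention, and different anchors and precisions can be mixed freely.

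It remains to choose the anchors. Call a sample \emph{light} if it carries at most about a $\kappa/m$ share of the cost, and \emph{heavy} otherwise. For light samples we describe each center once, from the anchor nearest to it. This contributes about $\sqrt{k\kappa/m}$ to the relative error. For a heavy sample we describe its center again, from the anchor of the sample's own cluster. If this takes $N$ descriptions and the solution costs $\lambda$ times the optimum, the contribution is about $\sqrt{N/(\lambda m)}$. So we need $N\lesssim k\kappa\lambda$, and each of the three bounds comes from a simple count:
\begin{itemize}
\item At most $k/\kappa$ clusters contain a heavy sample. So $N\le k^2/\kappa$, and $\kappa=\sqrt k$ works.
\item For $\kappa=\eps^{-2}$, heavy samples are so far from the solution that they can be moved to their cluster centers. None then remains.
\item In a stable input, one center serves heavy samples from only $O(1+\lambda/\beta)$ clusters. So $\kappa=1+1/\beta$ works.
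\end{itemize}

\paragraph{Ideas taken from earlier work.}
The outline of symmetrizing, setting far points aside and chaining follows~\cite{CLSS22,BCPSS24}. Subtracting the cost of the cluster center is the variance reduction of~\cite{CSS21}. From~\cite{BCPSS24} we take the use of coordinatewise minima of single-center nets. We also take from there the insight that stability makes a solution expensive when one center interacts with many clusters; our $N$ is a variant of their interaction number. Building sup-norm nets from mistake bounds is a method of Zhang~\cite{Zha02}. Anchoring a query at its nearest reference point is familiar from terminal embeddings~\cite{MMMR18}, and the separation of optimal centers in stable inputs is standard~\cite{ORSS12,ABS10}. What we add is the light/heavy threshold and the use of exact upper estimates with mixed anchors. Together these make the finer classification unnecessary.

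\subsection{Notation and Definitions}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ depending only on $\gamma$. Logarithms are natural unless a base is shown. Let $\dist(p,S)=\min_{s\in S}\|p-s\|$ and $\cost(p,S)=\dist(p,S)^2$, and let $\opt_k$ be the least cost of $P$ with $k$ centers. A \emph{solution} $S$ is a nonempty set of at most $k$ points of $\R^d$, and $\sup_S$ ranges over all solutions. We abbreviate
\[
n_j=|C_j|,\qquad \Phi=\cost(P,A),\qquad \cost_\Omega(P,S)=\sum_{i=1}^m w_i\,\cost(q_i,S).
\]
The formula for $\mu$ presupposes $n_j\ge1$ and $\Phi>0$, and so do we. Thus $0<\Phi\le\gamma\,\opt_k$.

\begin{definition}[$\eps$-Coreset]
The sample $\Omega$ is an $\eps$-coreset if $|\cost_\Omega(P,S)-\cost(P,S)|\le\eps\,\cost(P,S)$ for every solution $S$.
\end{definition}

\begin{definition}[$\beta$-Stability \cite{ORSS12}]\label{def:stable}
The input $P$ is $\beta$-stable, where $\beta>0$, if $\opt_{k-1}\ge(1+\beta)\opt_k$.
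\end{definition}

\subsection{Further Related Work}

\paragraph{Coresets.}
Sensitivity Sampling has recently been studied for approximation-preserving coresets~\cite{PSS26a}, fault tolerance~\cite{PSS26b}, capacity constraints~\cite{PSSW26} and clustering with predictions~\cite{BV26}.

\paragraph{Learning theory.}
Foster and Rakhlin~\cite{FR19} use products of sup-norm covers to bound the Rademacher complexity of functions such as a minimum of $k$ others. Our nets are in the same spirit. We construct them directly because the accuracy we need varies from sample to sample and depends on the solution.

\section{The Analysis of Sensitivity Sampling}

\subsection{Roadmap of the Analysis}

Fix $\eps\in(0,1)$. Let $\kappa\ge1$ be one of the numbers $\sqrt k$ and $\eps^{-2}$ or, if $P$ is $\beta$-stable, the number $1+1/\beta$. Both theorems come from the following estimate.

\begin{proposition}\label{prop:main}
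If $\mu$ satisfies \eqref{eq:mu} and $m\ge 4k\log(2k)/\eps$, then
\[
\E_\Omega\,\sup_S\frac{|\cost_\Omega(P,S)-\cost(P,S)|}{\cost(P,S)}\ \lesssim\ \eps+\sqrt{\frac{k\kappa\log^3m}{m}} .
\]
\end{proposition}

To deduce Theorems~\ref{thm:worst} and~\ref{thm:stable}, take the smallest available $\kappa$, so that $\kappa\le\sqrt k$. The right side is then $O(\eps)$ whenever $m\ge100\,k\kappa\eps^{-2}\log^3(2k/\eps)$. Replace $\eps$ by a small constant multiple of itself and apply Markov's inequality.

Section~\ref{sec:classify} classifies the samples and states a bound on the number of heavy pairs. Section~\ref{sec:nets} turns that bound into small nets. Sections~\ref{sec:sym} and~\ref{sec:chain} derive Proposition~\ref{prop:main} from the nets, and Sections~\ref{sec:stable} and~\ref{sec:worst} count the heavy pairs. Throughout, we assume the hypotheses of the proposition. In particular $m\ge\max(3,\,k,\,2\sqrt k/\eps)$.

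\subsection{Classifying the Samples}\label{sec:classify}

\subsubsection{Weights and Radii}

Let $I_j=\{i:q_i\in C_j\}$. Whenever a single sample $q_i$ is under discussion, $j$ is the index of its cluster. Put
\[
\rho_i=2\sqrt{\Phi\,\mu(q_i)},\qquad \delta_j=\sqrt{\frac{\Phi}{kn_j}},\qquad \Lambda=1+\max_j\frac1{n_j}\sum_{i\in I_j}w_i .
\]
By \eqref{eq:mu} and the definition of $w_i$,
\begin{equation}\label{eq:weights}
w_i\rho_i^2=\frac{4\Phi}m,\qquad w_i\le\frac{4kn_j}m,\qquad \rho_i\ge\max\big(\|q_i-a_j\|,\ \delta_j\big).
\end{equation}
Apart from symmetrization, the randomness of $\Omega$ is used only in the next lemma.

\begin{lemma}\label{lem:Lambda}
$\E\Lambda\le4$.
\end{lemma}
\begin{proof}
The variable $Y_j=\frac m{4kn_j}\sum_{i\in I_j}w_i$ is a sum of $m$ independent variables in $[0,1]$, each of mean $1/(4k)$. Since $e^x\le1+2x$ on $[0,1]$, we have $\E e^{Y_j}\le e^{m/(2k)}$. Jensen's inequality gives $\E\max_jY_j\le\log k+m/(2k)$. Hence $\E\Lambda\le3+4k\log(k)/m\le4$.
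\end{proof}

Now fix a solution $S$. Let $r_j$ be the least positive integer multiple of $\delta_j$ that is at least $\dist(a_j,S)$. We call $(r_1,\dots,r_k)$ the \emph{profile} of $S$, and set
\[
\Psi=\sum_{j=1}^k n_jr_j^2,\qquad D_i=r_j+\rho_i .
\]
These quantities depend on $S$ only through its profile. They stand in for $\cost(P,S)$ and $\dist(q_i,S)$.

\begin{lemma}\label{lem:basic}
For every sample $\Omega$ and every solution $S$:
\begin{enumerate}
\item[(a)] $\Phi\le\Psi\le9\gamma\,\cost(P,S)$;
\item[(b)] $\sum_iw_iD_i^2\le8\Lambda\Psi$;
\item[(c)] both $\cost(q_i,S)$ and $r_j^2$ lie in the interval $[D_i^2-6\rho_iD_i,\ D_i^2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The lower bound holds because $r_j\ge\delta_j$ and $\sum_jn_j\delta_j^2=\Phi$. For $p\in C_j$ we have $r_j\le\dist(p,S)+\|p-a_j\|+\delta_j$. Squaring and summing over $p\in P$ gives $\Psi\le3\,\cost(P,S)+6\Phi$, and $\Phi\le\gamma\,\cost(P,S)$.

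(b) Using $D_i^2\le2r_j^2+2\rho_i^2$ and \eqref{eq:weights}, the sum is at most $2(\Lambda-1)\Psi+8\Phi\le8\Lambda\Psi$.

(c) By \eqref{eq:weights} and the triangle inequality, $r_j-2\rho_i\le\dist(q_i,S)\le r_j+\rho_i$. So both $\dist(q_i,S)$ and $r_j$ lie in $[D_i-3\rho_i,D_i]$. Now use $D_i^2-x^2\le2D_i(D_i-x)$.
\end{proof}

\subsubsection{Far and Close Samples}

The \emph{residual} of the sample $q_i$ is
\[
g_i=w_i\big(\cost(q_i,S)-r_j^2\big).
\]
By Lemma~\ref{lem:basic}(c), $|g_i|\le6w_i\rho_iD_i$.

\begin{definition}[Far and Close Samples]
The sample $q_i$ is \emph{close} if $D_i\le\rho_i/\eps$ and $\Psi\le\Phi/\eps^2$. Otherwise it is \emph{far}. The vector $u^S\in\R^m$ has $u^S_i=g_i$ if $q_i$ is close, and $u_i^S=0$ if $q_i$ is far.
\end{definition}

\begin{lemma}[Handling Far Samples]\label{lem:far}
$\sum_{i\ \mathrm{far}}|g_i|\le48\eps\Lambda\Psi$.
\end{lemma}
\begin{proof}
If $\Psi>\Phi/\eps^2$, then $\sum_iw_i\rho_i^2=4\Phi\le4\eps^2\Psi$. Otherwise every far sample has $\rho_i<\eps D_i$. In either case, Lemma~\ref{lem:basic}(b) gives $\sum_{i\ \mathrm{far}}w_i\rho_i^2\le8\eps^2\Lambda\Psi$. By Cauchy--Schwarz and Lemma~\ref{lem:basic}(b) again, $\sum_{i\ \mathrm{far}}w_i\rho_iD_i\le8\eps\Lambda\Psi$.
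\end{proof}

\subsubsection{Light and Heavy Samples}

Let $s_i$ be a center of $S$ nearest to $q_i$, with ties broken arbitrarily. Lemma~\ref{lem:basic}(c) and \eqref{eq:weights} give
\begin{equation}\label{eq:nearest}
\|q_i-s_i\|\le D_i,\qquad \|a_j-s_i\|\le D_i+\rho_i\le2D_i .
\end{equation}

\begin{definition}[Light and Heavy Samples]
A close sample $q_i$ is \emph{light} if $w_iD_i^2\le16\kappa\Psi/m$, and \emph{heavy} otherwise. A \emph{heavy pair} is a pair $(j,s)$ such that $s_i=s$ for some heavy sample $q_i\in C_j$. The number of heavy pairs is denoted by $N$.
\end{definition}

\begin{lemma}[Number of Heavy Pairs]\label{lem:pairs}
For each of the three choices of $\kappa$, we have $N\lesssim k\kappa\,\Psi/\Phi$.
\end{lemma}

This is the only step that distinguishes the three choices. We prove it in Sections~\ref{sec:stable} and~\ref{sec:worst}.

\subsection{Bounding the Net Size}\label{sec:nets}

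In this section $\Omega$ is fixed. The nets may depend on $\Omega$, but not on $S$.

\begin{lemma}[Nets]\label{lem:net}
For every integer $t\ge1$ there is a set $\calN_t\subset\R^m$, containing $0$ and of size at most $m^{16kt}$, such that for every solution $S$ some $v\in\calN_t$ satisfies
\[
\|u^S-v\|\ \lesssim\ \Psi\sqrt{\frac{\Lambda\kappa}{mt}} .
\]
\end{lemma}

The building block is an upper estimate of the squared distances to a single center.

\begin{lemma}[Upper Estimates for One Center]\label{lem:single}
For every integer $t\ge1$ there is a set $\calF_t\subset\R^m$ of size at most $m^{6t}$ with the following property. Let $s\in\R^d$ and $a\in A$, and suppose that $I=\{i:\|s-a\|\le m\rho_i\}$ is nonempty. Then some $\phi\in\calF_t$ satisfies
\begin{align}
\phi_i&\ge\|q_i-s\|^2&&\text{for all } i,\label{eq:upper}\\
\phi_i&\le\|q_i-s\|^2+\frac4{\sqrt t}\big(\|q_i-a\|+\rho_i\big)\big(\|s-a\|+\rho_i\big)&&\text{for all } i\in I.\label{eq:accurate}
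\end{align}
\end{lemma}

We call $\phi$ a \emph{$t$-estimate of $s$ from $a$}. We first assemble the nets from these estimates, and then construct the estimates.

\begin{proof}[Proof of Lemma~\ref{lem:net}]
\emph{The net.} Choose a profile with $\Psi\le\Phi/\eps^2$. It determines the numbers $D_i$ and the set of close samples. Choose also a list $\phi^1\in\calF_{t_1},\dots,\phi^L\in\calF_{t_L}$, possibly empty, with $t_1+\dots+t_L\le2kt$. Define
\[
v_i=\begin{cases}w_i\big(\min\{D_i^2,\phi^1_i,\dots,\phi^L_i\}-r_j^2\big)&\text{if $q_i$ is close,}\\ 0&\text{if $q_i$ is far.}\end{cases}
\]
Let $\calN_t$ consist of $0$ and all these vectors. In such a profile, each $r_j/\delta_j$ is a positive integer of size at most $\sqrt{k\Psi/\Phi}\le\sqrt k/\eps\le m$. So there are at most $m^k$ profiles. There are $2^{2kt}$ sequences $(t_1,\dots,t_L)$, and each allows at most $m^{12kt}$ lists. Hence $|\calN_t|\le m^{16kt}$.

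\smallskip
\emph{The approximation.} Fix $S$. If no sample is close, take $v=0$. Otherwise use the profile of $S$, and put the following vectors on the list:
\begin{itemize}
\item for each center $s$ that equals $s_i$ for some light sample, a $t$-estimate of $s$ from a point of $A$ nearest to $s$;
\item for each heavy pair $(j,s)$, a $t'$-estimate of $s$ from $a_j$, where $t'=\lfloor kt/N\rfloor$. These are omitted if $t'=0$.
\end{itemize}
The parameters of the estimates add up to at most $2kt$. For a close sample $q_i$, the anchor $a$ chosen for it has $\|s_i-a\|\le2D_i\le2\rho_i/\eps\le m\rho_i$ by \eqref{eq:nearest}. So the listed estimates exist, and \eqref{eq:accurate} applies to $q_i$ and its estimate.

By \eqref{eq:upper} and Lemma~\ref{lem:basic}(c), every term in the minimum is at least $\cost(q_i,S)$. Thus $v_i\ge u_i^S$, and any one term gives an upper bound on $v_i-u_i^S$.

If $q_i$ is light, then $\|q_i-a\|\le3D_i$ by \eqref{eq:nearest}, and \eqref{eq:accurate} gives $v_i-u^S_i\le48w_iD_i^2/\sqrt t$.

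If $q_i$ is heavy, then $\|q_i-a_j\|\le\rho_i$, and \eqref{eq:accurate} gives $v_i-u_i^S\le24w_i\rho_iD_i/\sqrt{t'}$ when $t'\ge1$. When $t'=0$, the term $D_i^2$ gives $v_i-u_i^S\le6w_i\rho_iD_i$. Since $t'+1>kt/N$, in both cases $v_i-u_i^S\lesssim w_i\rho_iD_i\sqrt{N/(kt)}$.

Now use the definition of light samples, \eqref{eq:weights}, and Lemmas~\ref{lem:basic}(b) and~\ref{lem:pairs}:
\[
\|u^S-v\|^2\lesssim\frac1t\sum_{i\ \mathrm{light}}w_i^2D_i^4+\frac N{kt}\sum_{i\ \mathrm{heavy}}w_i^2\rho_i^2D_i^2
\lesssim\Big(\frac{\kappa\Psi}{mt}+\frac{N\Phi}{kmt}\Big)\sum_iw_iD_i^2\lesssim\frac{\Lambda\kappa\Psi^2}{mt}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Let $R$ be the least number that is at least $\|s-a\|$ in the grid
\[
\{\ell\rho_i/t:\ 1\le i\le m,\ \ell=1,\dots,mt\}.
\]
It exists because $I$ is nonempty, and $R\le\|s-a\|+\rho_i/t$ for every $i\in I$. Put $z=(s-a)/R$, so that $\|z\|\le1$. Put $x_i=(q_i-a)/\|q_i-a\|$, with $x_i=0$ if $q_i=a$.

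Start from $y=0$. As long as some $i$ has $|\ip{x_i}{z-y}|>1/\sqrt t$, add $\pm x_i/\sqrt t$ to $y$, with the sign of that inner product. Each update lowers $\|z-y\|^2$ by more than $2/t-1/t=1/t$. So the process ends after fewer than $t$ updates, and then
\begin{equation}\label{eq:perceptron}
|\ip{q_i-a}{z-y}|\le\|q_i-a\|/\sqrt t\qquad\text{for all } i .
\end{equation}
Define
\[
\phi_i=\|q_i-a\|^2+R^2-2R\ip{q_i-a}{y}+2R\|q_i-a\|/\sqrt t .
\]
Expanding $\|q_i-s\|^2=\|(q_i-a)-Rz\|^2$, we get
\[
\phi_i-\|q_i-s\|^2=\big(R^2-\|s-a\|^2\big)+2R\Big(\ip{q_i-a}{z-y}+\|q_i-a\|/\sqrt t\Big).
\]
Both summands are nonnegative, the second by \eqref{eq:perceptron}. This proves \eqref{eq:upper}. For $i\in I$, the first is at most $2R\rho_i/t$ and the second is at most $4R\|q_i-a\|/\sqrt t$. As $R\le\|s-a\|+\rho_i$, this proves \eqref{eq:accurate}.

Finally, $\phi$ is determined by $a$, $R$ and the sequence of updates. So the set $\calF_t$ of all possible outcomes has size at most $k\cdot m^2t\cdot(2m+1)^t\le m^{6t}$.
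\end{proof}

\subsection{Applying a Symmetrization Argument}\label{sec:sym}

Let $\sigma\in\{-1,1\}^m$ be uniformly random and independent of $\Omega$. The next lemma is proved in Section~\ref{sec:chain}. In its supremum, $\Psi$ varies with $S$.

\begin{lemma}[Handling Close Samples]\label{lem:close}
For every fixed $\Omega$,
\[
\E_\sigma\sup_S\frac{|\ip\sigma{u^S}|}\Psi\ \lesssim\ \sqrt{\frac{\Lambda k\kappa\log^3m}m}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
For each $S$, the estimator $\cost_\Omega(P,S)$ has mean $\cost(P,S)$. By Fact~\ref{fact:sym} and Lemma~\ref{lem:basic}(a), the expectation in the proposition is at most
\begin{equation}\label{eq:symmetrized}
18\gamma\,\E_\Omega\E_\sigma\sup_S\frac1\Psi\Big|\sum_i\sigma_iw_i\,\cost(q_i,S)\Big| .
\end{equation}
Fix $\Omega$ and write
\[
\sum_i\sigma_iw_i\,\cost(q_i,S)=\sum_jr_j^2\sum_{i\in I_j}\sigma_iw_i\ +\ \sum_{i\ \mathrm{far}}\sigma_ig_i\ +\ \ip\sigma{u^S}.
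\]
The first term has absolute value at most $\Psi\max_j|\sum_{i\in I_j}\sigma_iw_i/n_j|$, and this maximum does not involve $S$. By \eqref{eq:weights}, $\sum_{i\in I_j}(w_i/n_j)^2\le4k\Lambda/m$. So Fact~\ref{fact:max} bounds the expected maximum by $\sqrt{8\Lambda k\log(2k)/m}$. Lemmas~\ref{lem:far} and~\ref{lem:close} bound the other two terms.

Since $\Lambda\ge1$, the expectation over $\sigma$ in \eqref{eq:symmetrized} is therefore $\lesssim\Lambda\big(\eps+\sqrt{k\kappa\log^3(m)/m}\big)$. Taking the expectation over $\Omega$ and applying Lemma~\ref{lem:Lambda} finishes the proof.
\end{proof}

\subsection{The Chaining Argument}\label{sec:chain}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $B=\sqrt{\Lambda\kappa/m}$ and $H=\lceil\log_2m\rceil$. Given $S$, put $v^0=0\in\calN_1$. For $1\le h\le H$, let $v^h\in\calN_{2^h}$ be the approximation of $u^S$ from Lemma~\ref{lem:net}. Then
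\begin{equation}\label{eq:levels}
\|u^S-v^h\|\lesssim\Psi B\,2^{-h/2}\qquad\text{for }0\le h\le H .
\end{equation}
The case $h=0$ holds because $\|u^S\|^2\le36\sum_iw_i^2\rho_i^2D_i^2\lesssim\Lambda\Phi\Psi/m\le\Psi^2B^2$.

Let $M_h$ be the maximum of $|\ip\sigma z|/\|z\|$ over the nonzero differences $z$ between a vector of $\calN_{2^h}$ and a vector of $\calN_{2^{h-1}}$, with $M_h=0$ if there are none. This variable does not depend on $S$, and Fact~\ref{fact:max} gives $\E_\sigma M_h\lesssim\sqrt{k2^h\log m}$. By telescoping and \eqref{eq:levels},
\[
|\ip\sigma{u^S}|\le\sqrt m\,\|u^S-v^H\|+\sum_{h=1}^HM_h\|v^h-v^{h-1}\|\lesssim\Psi B\Big(1+\sum_{h=1}^H2^{-h/2}M_h\Big).
\]
Divide by $\Psi$, take the supremum over $S$, and then take the expectation over $\sigma$. The result is $\lesssim BH\sqrt{k\log m}$, which is the claimed bound.
\end{proof}

\subsection{Counting Heavy Pairs for Stable Inputs}\label{sec:stable}

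In a stable input, the cost grows at least linearly with the number of missing centers.

\begin{lemma}\label{lem:missing}
If $P$ is $\beta$-stable, then every nonempty finite $T\subset\R^d$ satisfies
\[
k-|T|\le\frac{16\,\cost(P,T)}{\beta\,\opt_k}.
\]
\end{lemma}
\begin{proof}
We may assume $|T|<k$. Let $P_1,\dots,P_k$ be an optimal clustering, with centroids $o_1,\dots,o_k$. Its clusters are nonempty because $\opt_{k-1}>\opt_k$. Serving $P_l$ from another centroid $o_{l'}$ raises the cost by exactly $|P_l|\,\|o_l-o_{l'}\|^2$, and by stability this is at least $\beta\,\opt_k$. Hence the open balls with centers $o_l$ and radii $\frac12\sqrt{\beta\,\opt_k/|P_l|}$ are pairwise disjoint. At least $k-|T|$ of them contain no point of $T$. Therefore
\[
(k-|T|)\,\frac{\beta\,\opt_k}4\le\sum_l|P_l|\,\cost(o_l,T)\le2\,\opt_k+2\,\cost(P,T)\le4\,\cost(P,T).
\]
The middle step sums $\cost(o_l,T)\le2\|p-o_l\|^2+2\,\cost(p,T)$ over all $l$ and $p\in P_l$.
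\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs} for $\kappa=1+1/\beta$]
Fix $s\in S$, and let $J$ be the set of $j$ for which $(j,s)$ is a heavy pair. For $j\in J$, take a heavy sample $q_i\in C_j$ with $s_i=s$. Then $w_iD_i^2>16\Phi/m=4w_i\rho_i^2$, so $\rho_i<r_j$. By \eqref{eq:nearest}, $\|a_j-s\|\le3r_j$.

Replace all the centers $a_j$ with $j\in J$ by the single center $s$. The resulting set $T$ has at most $k+1-|J|$ points, and
\[
\cost(P,T)\le2\Phi+2\sum_{j\in J}n_j\|a_j-s\|^2\le20\Psi .
\]
Lemma~\ref{lem:missing} and $\opt_k\ge\Phi/\gamma$ give $|J|\le1+320\gamma\Psi/(\beta\Phi)$. Since $\Psi\ge\Phi$, this is $\lesssim\kappa\Psi/\Phi$. Now sum over $s\in S$.
\end{proof}

\subsection{Counting Heavy Pairs for Worst Case Inputs}\label{sec:worst}

\begin{proof}[Proof of Lemma~\ref{lem:pairs} for $\kappa=\sqrt k$ and $\kappa=\eps^{-2}$]
By \eqref{eq:weights}, a heavy sample $q_i\in C_j$ satisfies
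\[
16\kappa\Psi<mw_iD_i^2\le2mw_ir_j^2+2mw_i\rho_i^2\le8kn_jr_j^2+8\Phi .
\]
As $\Phi\le\kappa\Psi$, this forces $n_jr_j^2>\kappa\Psi/k$. The numbers $n_jr_j^2$ add up to $\Psi$, so at most $k/\kappa$ clusters contain a heavy sample. Thus $N\le k^2/\kappa$, which for $\kappa=\sqrt k$ equals $k\kappa\le k\kappa\Psi/\Phi$.

For $\kappa=\eps^{-2}$, every close sample has $w_iD_i^2\le w_i\rho_i^2/\eps^2=4\kappa\Phi/m$ and is therefore light. So $N=0$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:worst} and~\ref{thm:stable}.

\begin{thebibliography}{MMMR18}
\small

\bibitem[ABS10]{ABS10}
P.~Awasthi, A.~Blum, and O.~Sheffet. Stability yields a PTAS for $k$-median and $k$-means clustering. In \emph{FOCS}, 2010.

\bibitem[BCP$^+$24]{BCPSS24}
N.~Bansal, V.~Cohen-Addad, M.~Prabhu, D.~Saulpic, and C.~Schwiegelshohn. Sensitivity sampling for $k$-means: Worst case and stability optimal coreset bounds. In \emph{FOCS}, 2024. arXiv:2405.01339.

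\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem[BV26]{BV26}
C.~Boldrin and F.~Vandin. Sensitivity sampling with predictions for $k$-means clustering. arXiv:2607.04949, 2026.

\bibitem[CLSS22]{CLSS22}
V.~Cohen-Addad, K.~G. Larsen, D.~Saulpic, and C.~Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. In \emph{STOC}, 2022.

\bibitem[CLS$^+$22]{CLSSS22}
V.~Cohen-Addad, K.~G. Larsen, D.~Saulpic, C.~Schwiegelshohn, and O.~A. Sheikh-Omar. Improved coresets for Euclidean $k$-means. In \emph{NeurIPS}, 2022.

\bibitem[CSS21]{CSS21}
V.~Cohen-Addad, D.~Saulpic, and C.~Schwiegelshohn. A new coreset framework for clustering. In \emph{STOC}, 2021.

\bibitem[FL11]{FL11}
D.~Feldman and M.~Langberg. A unified framework for approximating and clustering data. In \emph{STOC}, 2011.

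\bibitem[FR19]{FR19}
D.~J. Foster and A.~Rakhlin. $\ell_\infty$ vector contraction for Rademacher complexity. arXiv:1911.06468, 2019.

\bibitem[HHLX26]{HHLX26}
J.~Hu, L.~Huang, J.~Li, and B.~Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373, 2026.

\bibitem[HLW24]{HLW24}
L.~Huang, J.~Li, and X.~Wu. On optimal coreset construction for Euclidean $(k,z)$-clustering. In \emph{STOC}, 2024.

\bibitem[HV20]{HV20}
L.~Huang and N.~K. Vishnoi. Coresets for clustering in Euclidean spaces: Importance sampling is nearly optimal. In \emph{STOC}, 2020.

\bibitem[LS10]{LS10}
M.~Langberg and L.~J. Schulman. Universal $\eps$-approximators for integrals. In \emph{SODA}, 2010.

\bibitem[MMMR18]{MMMR18}
S.~Mahabadi, K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn. Nonlinear dimension reduction via outer bi-Lipschitz extensions. In \emph{STOC}, 2018.

\bibitem[ORSS12]{ORSS12}
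R.~Ostrovsky, Y.~Rabani, L.~J. Schulman, and C.~Swamy. The effectiveness of Lloyd-type methods for the $k$-means problem. \emph{Journal of the ACM}, 59(6), 2012.

\bibitem[PSS26a]{PSS26a}
M.~Prabhu, C.~Schwiegelshohn, and S.~Shyam. Approximation preserving coresets. arXiv:2606.17316, 2026.

\bibitem[PSS26b]{PSS26b}
M.~Prabhu, C.~Schwiegelshohn, and S.~Shyam. Fault tolerant coresets. arXiv:2611.17574, 2026.

\bibitem[PSSW26]{PSSW26}
M.~Prabhu, C.~Schwiegelshohn, S.~Shyam, and E.~Waingarten. Coresets for capacitated clustering via dual concentration. arXiv:2611.09600, 2026.

\bibitem[Zha02]{Zha02}
T.~Zhang. Covering number bounds of certain regularized linear function classes. \emph{Journal of Machine Learning Research}, 2:527--550, 2002.

\end{thebibliography}

\appendix
\section{Useful Facts}\label{app:facts}

Both facts are standard; see for instance~\cite{BLM13}. In both, $\sigma$ is uniform on $\{-1,1\}^m$.

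\begin{fact}[Symmetrization]\label{fact:sym}
Let $q_1,\dots,q_m$ be i.i.d.\ elements of a finite set, independent of $\sigma$, and let $\mathcal G$ be a uniformly bounded family of real functions on that set. Then
\[
\E\sup_{f\in\mathcal G}\Big|\sum_i\big(f(q_i)-\E f(q_i)\big)\Big|\le2\,\E\sup_{f\in\mathcal G}\Big|\sum_i\sigma_if(q_i)\Big| .
\]
\end{fact}
\begin{proof}
Let $(q_i')$ be an independent copy of $(q_i)$. By Jensen's inequality, the left side is at most $\E\sup_f|\sum_i(f(q_i)-f(q_i'))|$. Exchanging $q_i$ and $q_i'$ preserves the joint distribution, so the $i$-th term may be multiplied by $\sigma_i$. The triangle inequality finishes the proof.
\end{proof}

In Section~\ref{sec:sym} this is applied to the functions $p\mapsto\cost(p,S)/(m\mu(p)\,\cost(P,S))$ on $P$. They are bounded by $\max_p1/(m\mu(p))$.

\begin{fact}[Maximal Inequality]\label{fact:max}
If $Z\subset\R^m$ is a nonempty finite set of vectors of norm at most $L$, then
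\[
\E\max_{z\in Z}|\ip\sigma z|\le L\sqrt{2\log(2|Z|)} .
\]
\end{fact}
\begin{proof}
For $\theta>0$ and $z\in Z$ we have $\E e^{\pm\theta\ip\sigma z}=\prod_i\cosh(\theta z_i)\le e^{\theta^2L^2/2}$. By Jensen's inequality, the expected maximum is at most $\log(2|Z|)/\theta+\theta L^2/2$. Now optimize over $\theta$.
\end{proof}

\end{document}
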